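# Missing Energy of Mixed Neutrinos: A Geometric Conservation Law and an All-Orders Bound on Gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorillo, Raffelt, and Sigl showed that fast flavor conversion trades refractive for kinetic energy. They worked to first order in gradients that were assumed small, and concluded that the standard kinetic equation has no conserved energy. We go beyond both points. The traded energy is a Berry phase of the instantaneous flavor field, so the standard equation does have a conserved energy, which for two flavors can be made local and single valued. We also prove that, despite the exponential instabilities, the rms wavenumber of the flavor field and the rms momentum transfer grow at most linearly in time. This holds in three dimensions for any number of flavors and any bounded angular distribution. With a momentum cutoff, it holds for the mean-field dynamics to all orders in the gradients. The energy balance then acquires an explicit error bound that stays small until, parametrically, the collision time.

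***Introduction.***—In the massless limit, the $N\times N$ flavor density matrices of a dense neutrino gas are usually evolved with the equations of motion (EOMs) [1]

$$
(\partial_t+\mathbf v\cdot\nabla)\rho_{\mathbf p}=-i[\Omega_{\mathbf v},\rho_{\mathbf p}],\qquad 
\Omega_{\mathbf v}=\sqrt2G_F\sum_{\mathbf p'}(1-\mathbf v\cdot\mathbf v')\,F\rho_{\mathbf p'} .\tag{1}
$$

Here $\mathbf v=\mathbf p/|\mathbf p|$, $\sum_{\mathbf p}=\int d^3p/(2\pi)^3$, and $FX=X+(\mathrm{Tr}X)\mathbb 1$. Fiorillo, Raffelt, and Sigl (FRS) [2] found that inhomogeneous solutions change the refractive energy by a large factor. By adding the first gradient corrections, they traced the difference to the kinetic energy. This picture is the current one [3], and it has been used to define the energy of small-amplitude flavor waves [4].

Two questions remain. The first is whether Eq. (1) really lacks a conserved energy. The second is whether the gradient expansion survives in a system that generates its own small scales [5]. Differentiating Eq. (1) only bounds gradients by $e^{C\mu t}$, where $\mu$ is the refractive scale. The standard commutator estimates for Hartree–Fock dynamics are exponential as well [6]. For $\mu/|\mathbf p|\sim10^{-11}$, such a bound protects the expansion for about 25 $e$-folds, hardly longer than the instability takes to develop.

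We answer both questions. Equations (8) and (9) give the conserved energy. Equation (10) replaces the exponential bound by a linear one. Equations (15)–(17) extend that bound to all orders and control the errors of the FRS balance and of Eq. (1).

***Energy balance.***—We use a periodic box with average $\langle\cdot\rangle$ and continuous momenta. The refractive energy density is

$$
U=\tfrac12\sum_{\mathbf p}\langle \mathrm{Tr}\,\rho_{\mathbf p}\Omega_{\mathbf v}\rangle .\tag{2}
$$

Let $D=\partial_t+\mathbf v\cdot\nabla+i[\Omega_{\mathbf v},\,\cdot\,]$, so that Eq. (1) reads $D\rho=0$. This operator obeys the product rule. The momentum gained from the weak force is the flavor matrix $\mathbf Q_{\mathbf v}$ defined by

$$
D\mathbf Q=-\nabla\Omega,\qquad \mathbf Q(0)=0 .\tag{3}
$$

Because the kernel in $\Omega$ is symmetric, integration by parts gives

$$
\dot U=\sum_{\mathbf p}\langle\mathrm{Tr}\,\rho_{\mathbf p}\,\mathbf v\cdot\nabla\Omega_{\mathbf v}\rangle,\qquad 
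\sum_{\mathbf p}\langle\mathrm{Tr}\,\rho_{\mathbf p}\nabla\Omega_{\mathbf v}\rangle=0 .\tag{4}
$$

Thus $U+\sum_{\mathbf p}\mathbf v\cdot\langle\mathrm{Tr}\,\rho_{\mathbf p}\mathbf Q_{\mathbf v}\rangle$ is constant, which is the FRS balance. In this form it does not constrain the state, since $\mathbf Q$ depends on the whole history.

We also use $\int_{\mathbf v}=\int d^2\mathbf v/4\pi$ and $\varrho_{\mathbf v}=\sqrt2G_F\int dp\,p^2\rho_{\mathbf p}/2\pi^2$. Then $D\varrho=0$ and $\Omega=\Omega[\varrho]$, where $\Omega[X]=\int_{\mathbf v'}(1-\mathbf v\cdot\mathbf v')FX_{\mathbf v'}$. Our results on Eq. (1) do not use positivity, so antineutrinos are included by $\rho\to\rho-\bar\rho$.

***Two-beam example.***—Both of our mechanisms appear in the example of FRS,

$$
(\partial_t\pm\partial_z)\vec P_\pm=2\vec P_\mp\times\vec P_\pm ,
$$

which we take with constant lengths $|\vec P_\pm|=\zeta$ in a box of length $L$. In these units $U=\langle c\rangle$ up to a constant, where $c=\vec P_+\cdot\vec P_-$. The EOMs give $(\partial_t-\partial_z)c=-2\vec P_-\cdot\partial_z\vec P_+$.

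As $z$ crosses the box, $\vec n=\vec P_+/\zeta$ traces a closed curve on the sphere. Its signed solid angle $\Theta$ changes at the rate

$$
\dot\Theta=\int dz\,\vec n\cdot(\partial_t\vec n\times\partial_z\vec n)=\frac2\zeta\int dz\,\vec P_-\cdot\partial_z\vec P_+ .
$$

Therefore

$$
U+\zeta\,\Theta/L=\text{const}.\tag{5}
$$

The missing energy can be read off the shape of this curve. (To check Eq. (5) in the linear regime, one must keep the second-order change of $P^z_\pm$, which is as large as the transverse term evaluated in Ref. [2].)

Next consider $\vec W=\partial_z\vec P_+-\vec P_-\times\vec P_+$. In its EOM the gradient of the mean field cancels:

$$
(\partial_t+\partial_z-2\vec P_-\times)\vec W=-2(\vec P_+\times\vec P_-)\times\vec P_+ .\tag{6}
$$

The source is bounded, so gradients cannot amplify themselves. Using $\vec W\cdot\vec P_+=0$, one even finds $(\partial_t+\partial_z)\vec W^2=2\zeta^2(\partial_t-\partial_z)c$. For the FRS value $\zeta=1/2$ and infinitesimal seeds, this gives $\langle\vec W^2\rangle\le1/4$. The rms of $\partial_z\vec P_+$ then never exceeds $3/4$.

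These two conservation laws are known in another setting. The two-beam EOMs are those of the principal chiral field, Eq. (5) is its Faddeev–Reshetikhin Hamiltonian [7], and the law for $\vec W^2$ is of Pohlmeyer's type [8]. We now show that Eqs. (5) and (6) have counterparts that need no integrability.

***Conserved energy.***—Let the initial state be a flavor rotation of a homogeneous one, $\rho_{\mathbf p}=S f_{\mathbf p}S^\dagger$. Here $f_{\mathbf p}$ is constant and diagonal, and $S_{\mathbf v}(\mathbf r)$ is smooth, periodic, and unitary. The rotation need not be small.

This form persists if $S$ is evolved by $(\partial_t+\mathbf v\cdot\nabla)S=-i\Omega S$. Differentiating that equation gives $D(-i\nabla S\,S^\dagger)=-\nabla\Omega$. In terms of the columns $\psi_a$ of $S$, define

$$
\boldsymbol\Pi_{\mathbf p}=\langle\mathrm{Tr}\,\rho_{\mathbf p}(-i\nabla S\,S^\dagger)\rangle=\sum_a f_{\mathbf p,a}\langle-i\psi_a^\dagger\nabla\psi_a\rangle .\tag{7}
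$$

Then $\dot{\boldsymbol\Pi}_{\mathbf p}=-\langle\mathrm{Tr}\,\rho_{\mathbf p}\nabla\Omega\rangle$, and Eq. (4) shows that

$$
E=U+\sum_{\mathbf p}\mathbf v\cdot\boldsymbol\Pi_{\mathbf p}\qquad\text{and}\qquad \boldsymbol\Pi=\sum_{\mathbf p}\boldsymbol\Pi_{\mathbf p}\tag{8}
$$

are exactly conserved by Eq. (1).

Unlike $\mathbf Q$, these quantities are determined by the state. Multiplied by the box length $L_j$, the $j$th component of $\langle-i\psi_a^\dagger\nabla\psi_a\rangle$ is the Berry phase along a line through the box, averaged over such lines. For a degenerate eigenvalue one sums over its eigenspace. Another periodic choice of eigenvectors changes this phase only by $2\pi$ times a winding number. Hence $\rho_{\mathbf p}(\mathbf r)$ at one instant fixes $\boldsymbol\Pi_{\mathbf p}$ up to integers, and continuity in time fixes the integers. The same structure underlies Haldane's momentum of a ferromagnet [9].

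For two flavors the integers can be eliminated. Take $\det S=1$ initially, and write the traceless part of $\varrho_{\mathbf v}$ as $G_{\mathbf v}\,\vec n_{\mathbf v}\cdot\vec\sigma/2$. Here $G_{\mathbf v}$ is the signed angular lepton-number distribution and $\vec n=\psi_1^\dagger\vec\sigma\psi_1$. Assume $\int_{\mathbf v}G_{\mathbf v}\ne0$, and set $\bar{\mathbf v}=\int_{\mathbf v}\mathbf vG_{\mathbf v}/\int_{\mathbf v}G_{\mathbf v}$. The Poisson equations

$$
\Delta_{\mathbf v}\phi_j=(v_j-\bar v_j)G_{\mathbf v}
$$

on the unit sphere are solvable, because their sources have zero mean.

The determinant of $S$ stays homogeneous, so the two eigenvectors have opposite connections $\pm\mathbf A$, with $\mathbf A=-i\psi_1^\dagger\nabla\psi_1$. It follows that

$$
\sqrt2G_F(E-\bar{\mathbf v}\cdot\boldsymbol\Pi)=\sqrt2G_FU+\sum_j\int_{\mathbf v}\langle A_j\rangle\,\Delta_{\mathbf v}\phi_j .
$$

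We integrate by parts on the sphere and use the Berry curvature, $\nabla_{\mathbf v}\langle A_j\rangle=\frac12\langle\vec n\cdot(\nabla_{\mathbf v}\vec n\times\partial_j\vec n)\rangle$. The result is

$$
\boxed{\;\sqrt2G_F\,U+\frac12\sum_j\int_{\mathbf v}\nabla_{\mathbf v}\phi_j\cdot\big\langle\vec n\cdot(\partial_j\vec n\times\nabla_{\mathbf v}\vec n)\big\rangle=\text{const}.\;}\tag{9}
$$

The second term is a weighted skyrmion density in position–velocity space, analogous to the moments of topological density used for magnetic vortices [10]. It is local, has no branch ambiguity, and can be evaluated on a single snapshot.

Equation (9) constrains the final state. The second term vanishes initially for infinitesimal seeds, and it is odd under the flavor reflection $n_y\to-n_y$, whereas $U$ is even. A reflection-symmetric ensemble of final states is therefore possible only if the mean of $U$ has not changed. Any net change of refractive energy forces a net handedness of the flavor waves, with a magnitude fixed by Eq. (9). Circularly polarized flavor waves have been discussed for two-beam equilibria in Ref. [11].

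***Growth of gradients.***—We now allow any initial $\varrho_{\mathbf v}(\mathbf r)$ that is bounded and has a bounded spatial gradient. Define $\|X\|^2=\int_{\mathbf v}\langle\mathrm{Tr}X^\dagger X\rangle$, summed over components for vectors, and let $X^\circ$ be the traceless part of $X$. Let $\mathrm{spr}\,A$ be the difference between the largest and smallest eigenvalue of a Hermitian $A$, and set

$$
\mu=\sup_{\mathbf r,\mathbf v}\mathrm{spr}\,\varrho_{\mathbf v}(\mathbf r).
$$

Eigenvalues are transported along rays. The solution therefore exists for all times, and $\mu$, $\|F\varrho\|$, and $\|\varrho^\circ\|$ are constant. We prove that, for all $t\ge0$,

$$
\boxed{\;\begin{aligned}
\|\mathbf Q(t)\|&\le2\pi\|F\varrho\|+2\pi\mu t\,\|\varrho^\circ\|,\\
\|\nabla\varrho(t)\|&\le\|\nabla\varrho(0)\|+2\pi\mu\,(1+\mu t)\,\|\varrho^\circ\| .
\end{aligned}\;}\tag{10}
$$

The constants depend neither on the box nor on the number of flavors.

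The idea, as in Eq. (6), is to write the force as a total derivative plus a term without gradients. For a Fourier component with $\mathbf k\neq0$, put $u=\hat{\mathbf k}\cdot\mathbf v$ and define the principal-value integral

$$
(\mathbf MX)_{\mathbf k}(\mathbf v)=\hat{\mathbf k}\;\mathrm{P}\!\!\int_{\mathbf v'}\frac{1-\mathbf v\cdot\mathbf v'}{u-u'}\,FX_{\mathbf k}(\mathbf v'),\qquad(\mathbf MX)_0=0 .\tag{11}
$$

Streaming multiplies a Fourier component by $i|\mathbf k|u$. In the commutator with $\mathbf M$ the denominator cancels, leaving

$$
\mathbf v\cdot\nabla(\mathbf MX)-\mathbf M(\mathbf v\cdot\nabla X)=\nabla\Omega[X].\tag{12}
$$

The operator $\mathbf M$ is bounded uniformly in $\mathbf k$. To see this, let $v^\alpha=(1,\mathbf v)$ and $(\Gamma X)^\alpha(u)=\int_{\mathbf v}\delta(u-\hat{\mathbf k}\cdot\mathbf v)\,v^\alpha X(\mathbf v)$. Then

$$
\mathbf M=\hat{\mathbf k}\,\Gamma^\dagger g\,\mathcal H\,\Gamma F ,
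$$

where $g$ is the Minkowski metric. The operator $\mathcal H$ has kernel $\mathrm P/(u-u')$, so it is $\pi$ times the Hilbert transform and has norm $\pi$. Since $\sum_\alpha|v^\alpha|^2=2$ and $u$ has density $1/2$, the Cauchy–Schwarz inequality at fixed $u$ gives $\|\Gamma\|^2\le1$. Hence $\|\mathbf MX\|\le\pi\|FX\|$.

Set $\mathbf B=\mathbf M\varrho$. Equations (1) and (12) give $D\mathbf B=\nabla\Omega+\mathbf R$. Adding Eq. (3),

$$
D(\mathbf Q+\mathbf B)=\mathbf R,\qquad \mathbf R=i[\Omega,\mathbf M\varrho]-i\mathbf M[\Omega,\varrho].\tag{13}
$$

No gradient appears in $\mathbf R$. For Hermitian $A$ one has $\|[A,X]\|\le(\sup\mathrm{spr}\,A)\|X\|$. Moreover $\mathrm{spr}\,\Omega\le\mu$, because the weight $1-\mathbf v\cdot\mathbf v'$ is nonnegative with unit mean. Only $\varrho^\circ$ contributes to the commutators, and $F$ is the identity on traceless matrices. Thus

$$
\|\mathbf R\|\le2\pi\mu\|\varrho^\circ\| .
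$$

The flow of $D$ preserves the norm, so

$$
\|\mathbf Q(t)\|\le\|\mathbf B(t)\|+\|\mathbf B(0)\|+\int_0^t\|\mathbf R\|\,dt' .
$$

This is the first line of Eq. (10). The traceless part of Eq. (13) gives in the same way $\|\mathbf Q^\circ\|\le2\pi(1+\mu t)\|\varrho^\circ\|$.

Finally, differentiating the EOM yields $D\nabla\varrho=-i[\nabla\Omega,\varrho]$, so that

$$
D\big(\nabla\varrho-i[\mathbf Q,\varrho]\big)=0 .
$$

Therefore $\|\nabla\varrho(t)\|\le\|\nabla\varrho(0)\|+\mu\|\mathbf Q^\circ\|$, which completes the proof.

A homogeneous and isotropic matter potential commutes with $\mathbf M$ and cancels in $\mathbf R$, so Eq. (10) holds at any matter density. The boundedness in angle cannot simply be dropped: the Supplemental Material (SM) gives discrete beams whose gradients grow exponentially forever.

The method is a normal-form transformation [12]. Treating its resonant denominator as a Hilbert transform is familiar from scattering theory [13] and is related to velocity averaging [14]. The field $\mathbf B$ is an inhomogeneous relative of the Lax vector of the fast flavor pendulum [15].

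***All orders in the gradients.***—Equation (10) shows that Eq. (1) is self-consistent. To justify the expansion, we need the same control over the equation that is being expanded. We take the FRS Hamiltonian for neutrinos, restrict it to $|\mathbf p|\le\Lambda$, and make the mean-field approximation only.

The state is now an operator $0\le\rho\le1$ with matrix elements $\rho_{\mathbf k}(\mathbf p)$ between the momenta $\mathbf p\pm\mathbf k/2$, where $\mathbf k$ lies on the reciprocal lattice. With $\epsilon=|\mathbf p|$, it obeys (SM A)

$$
i\partial_t\rho=[\epsilon+V,\rho],\qquad 
V_{\mathbf k}(\mathbf p)=\sqrt2G_F\,a^\alpha_{\mathbf k}(\mathbf p)\,FJ_{\alpha,\mathbf k},\qquad 
J^\alpha_{\mathbf k}=\sum_{\mathbf p}a^{\alpha}_{\mathbf k}(\mathbf p)^*\rho_{\mathbf k}(\mathbf p).\tag{14}
$$

Here $a^\alpha_{\mathbf k}(\mathbf p)=\chi^\dagger_{\mathbf p+\mathbf k/2}\bar\sigma^\alpha\chi_{\mathbf p-\mathbf k/2}$ if both momenta are below the cutoff, and zero otherwise. The $\chi_{\mathbf p}$ are unit left-handed spinors, and $\bar\sigma^\alpha=(1,-\boldsymbol\sigma)$.

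Let $\tau(X)=\sum_{\mathbf p}\mathrm{Tr}X_0(\mathbf p)$ be the trace per volume. From now on $\|X\|^2=\tau(X^\dagger X)$ and $\nabla X=i[\mathbf p,X]$. The number density is $n_\nu=\tau(\rho)$, and the kinetic energy density is $K=\tau(\epsilon\rho)$.

If $T(t)$ is the one-particle evolution operator, the exact momentum transfer is $\mathbf Q=\mathbf p-T\mathbf pT^\dagger$. We define the rms transfer and wavenumber by

$$
\delta p^2=\frac{\tau(\rho\,\mathbf Q^2)}{n_\nu},\qquad \kappa^2=\frac{\|\nabla\rho\|^2}{n_\nu},
$$

and the scales $n_\Lambda=\Lambda^3/6\pi^2$ and $\mu_\Lambda=\sqrt2G_Fn_\Lambda$. For every initial state and all $t\geq0$,

$$
\boxed{\;\delta p(t)\le b(t),\qquad\kappa(t)\le\kappa(0)+b(t),\qquad b(t)=2\pi(N+1)\mu_\Lambda\big[1+(N+3)\mu_\Lambda t\big].\;}\tag{15}
$$

The proof follows the previous one, with $D=\partial_t+i[\epsilon+V,\,\cdot\,]$. Again $D\mathbf Q=-\nabla V$, and streaming multiplies $X_{\mathbf k}$ by $i|\mathbf k|u$, where now

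$$
u=\frac{|\mathbf p+\mathbf k/2|-|\mathbf p-\mathbf k/2|}{|\mathbf k|}.
$$

We define $\mathbf M$ by Eq. (11), with $\int_{\mathbf v'}(1-\mathbf v\cdot\mathbf v')$ replaced by $\sqrt2G_F\sum_{\mathbf p'}a^\alpha_{\mathbf k}(\mathbf p)a_{\alpha,\mathbf k}(\mathbf p')^*$. Equations (12) and (13) then hold exactly, with $\mathbf v\cdot\nabla\to i[\epsilon,\,\cdot\,]$, $\Omega\to V$, and $\varrho\to\rho$.

SM A establishes three facts:

- $\sum_\alpha|a^\alpha_{\mathbf k}|^2\le2$.
- The density of states in $u$ is at most $n_\Lambda/2$ for every $\mathbf k$.
- Pauli blocking implies $\mathrm{spr}\,V\le(N+3)\mu_\Lambda$.

Since $\|F\|=N+1$, the first two give $\|\mathbf M\|\le\pi(N+1)\mu_\Lambda$. The third then gives $\|\mathbf R\|\le2\pi(N+1)(N+3)\mu_\Lambda^2\|\rho\|$, and therefore $\|\mathbf Q\|\le b\|\rho\|$. Finally, $0\le\rho\le1$ implies $\|\rho\|^2\le n_\nu$, $\tau(\rho\mathbf Q^2)\le\|\mathbf Q\|^2$, and $\|[\mathbf Q,\rho]\|\le\|\mathbf Q\|$. Equation (15) follows.

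This bound controls the remainders of the expansion. Let $w_{\mathbf k}=(a^{0}_{\mathbf k})^*\rho_{\mathbf k}$ be the spin-traced Wigner function, which is independent of the spinor phases. Let $U[w]$ be Eq. (2) evaluated on it. The exact solution satisfies (SM B)

$$
\big|\Delta K+\Delta U[w]\big|\le6(N+1)\,\mu_\Lambda n_\nu\,\frac{2\kappa(0)+b(t)}{\Lambda},\tag{16}
$$

where $\Delta$ denotes the change since $t=0$. This is the FRS balance with all higher orders bounded.

The standard EOMs are controlled as well. Let $r=(\partial_t+\mathbf v\cdot\nabla)w+i[\Omega[w],w]$ be the residual of Eq. (1), and let $r_{\mathbf q}$ be one of its Fourier components. Take any weight $h(\mathbf p)$ with $|h|\le1$, Lipschitz constant at most $\ell/\Lambda$, and support in $|\mathbf p|\le\Lambda-|\mathbf q|/2$. Then

$$
\Big|\sum_{\mathbf p}h\,r_{\mathbf q}\Big|\le C\left[\mu_\Lambda n_\nu\,\frac{\kappa+|\mathbf q|}{\Lambda}+|\mathbf q|\sqrt{n_\nu n_\Lambda}\;\frac{\kappa}{\Lambda}\right],\tag{17}
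$$

where $C$ depends only on $N$ and $\ell$. The prefactors $\mu_\Lambda n_\nu$ and $|\mathbf q|\sqrt{n_\nu n_\Lambda}$ are the natural bounds on the refractive and streaming terms themselves.

For slowly varying initial data and $|\mathbf q|\ll\Lambda$, both remainders are thus small while $t\ll\Lambda/\mu_\Lambda^2$. This time scales as $(G_F^2\Lambda^5)^{-1}$, the collision time of a gas filled to the cutoff, beyond which a collisionless description is not expected to apply.

***Discussion.***—The energy that FRS located in the kinetic reservoir leaves an exact record in the flavor field. It can be followed without the gradient terms, and Eq. (9) provides a check on simulations of Eq. (1) and a condition on their final states. The Berry term is not bounded below, however. Energy conservation alone therefore does not fix the coarse-grained flavor content, nor does it establish the thermalization proposed in Ref. [16]. Equations (8) and (9) also assume homogeneous eigenvalues, which the gradient bounds do not need.

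The time over which gradients are guaranteed to be small increases from $\mu^{-1}\ln(|\mathbf p|/\mu)$ to order $|\mathbf p|/\mu^2$. For $\mu^{-1}\simeq1$ mm and $\mu/|\mathbf p|\simeq10^{-11}$, Eq. (10) extends it from centimeters to about $10^4$ km. The all-orders bound is numerically weaker, because it uses the density of a filled Fermi sphere. For $N=2$ and $\Lambda=50$ MeV, $b(t)$ reaches $\Lambda$ at $t\simeq10^7/\mu_\Lambda$, or about 100 m.

We have not shown that the linear rate is attained by a bounded angular distribution, and we have not removed the cutoff. Equation (17) bounds a residual. It does not say that individual solutions of Eqs. (1) and (14) stay close, since instabilities amplify small differences. Correlations beyond the mean field are outside our treatment.

---

# Supplemental Material

## A. The mean-field operator and its bounds

In two-component form, the FRS interaction has the vertex $(\sqrt2G_F/2)(\chi_1^\dagger\bar\sigma^\alpha\chi_2)(\chi_3^\dagger\bar\sigma_\alpha\chi_4)$. As in Ref. [2], we drop the one-body term from operator ordering. The Pauli matrices satisfy

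$$
\bar\sigma^\alpha_{ab}\bar\sigma_{\alpha,cd}=2(\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{cb}),\qquad 
\sum_\alpha\bar\sigma^\alpha_{ab}\bar\sigma^\alpha_{cd}=2\delta_{ad}\delta_{cb}.\tag{S1}
$$

The first expression is antisymmetric in $b$ and $d$, which cancels the fermionic sign of the exchange contraction. The direct and exchange terms therefore add up to

$$
U_{\rm MF}=\frac{\sqrt2G_F}{2}\sum_{\mathbf k}\mathrm{Tr}\big(J^{\alpha\dagger}_{\mathbf k}FJ_{\alpha,\mathbf k}\big)=\tfrac12\tau(\rho V).\tag{S2}
$$

Its derivative with respect to $\rho$ is the operator $V$ of Eq. (14). The second identity in Eq. (S1) gives $\sum_\alpha|a^\alpha_{\mathbf k}|^2=2$ wherever $a^\alpha_{\mathbf k}$ is not cut off.

Below the cutoff, only finitely many momenta differ from a given one by a reciprocal lattice vector. A periodic operator is thus a family of finite matrices, and $\tau$ is the integral of their traces over the Brillouin zone. It follows that $\tau$ is cyclic, that unitary conjugation preserves the norm, and that $\|[A,X]\|\le(\mathrm{spr}\,A)\|X\|$.

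Equation (14) is an ordinary differential equation for bounded operators and preserves $0\le\rho\le1$. It therefore has a global solution. Because $V$ is linear and symmetric in $\rho$, this solution conserves $K+U_{\rm MF}$.

*Density of states.* Use prolate spheroidal coordinates $u$, $s=(|\mathbf p+\mathbf k/2|+|\mathbf p-\mathbf k/2|)/|\mathbf k|$, and the azimuth $\varphi$. Then $d^3p=(|\mathbf k|/2)^3(s^2-u^2)\,ds\,du\,d\varphi$, and the cutoff implies $s\le2\Lambda/|\mathbf k|$. The density in $u$ is at most

$$
\frac{1}{(2\pi)^2}\Big(\frac{|\mathbf k|}{2}\Big)^3\int_0^{2\Lambda/|\mathbf k|}s^2\,ds=\frac{n_\Lambda}{2}.\tag{S3}
$$

The map $(\Gamma X)^\alpha(u)=\sum_{\mathbf p}\delta(u-u(\mathbf p))\,(a^\alpha_{\mathbf k})^*X_{\mathbf k}$ hence has $\|\Gamma\|^2\le n_\Lambda$. The factorization $\mathbf M=\sqrt2G_F\hat{\mathbf k}\,\Gamma^\dagger g\mathcal H\Gamma F$ gives the bound quoted in the main text.

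*Spread of $V$.* Introduce the local density matrix in spin and flavor,

$$
d(\mathbf r)=\sum_{\mathbf k,\mathbf p}e^{i\mathbf k\cdot\mathbf r}\,\chi_{\mathbf p+\mathbf k/2}\chi^\dagger_{\mathbf p-\mathbf k/2}\otimes\rho_{\mathbf k}(\mathbf p).
$$

For a unit spin–flavor vector $\xi$, the number $\xi^\dagger d\,\xi$ is the expectation value of $\rho$ in the wave function $e^{-i\mathbf p\cdot\mathbf r}\chi_{\mathbf p}^\dagger\xi$. That function has squared norm $n_\Lambda/2$, because $\chi\chi^\dagger$ has angular mean $1/2$. Hence $0\le d(\mathbf r)\le n_\Lambda/2$.

The current is $J^\alpha=\mathrm{Tr}_{\rm spin}(\bar\sigma^\alpha d)$, and Eq. (S1) gives $\bar\sigma^\alpha J_\alpha=2(\mathrm{Tr}_{\rm spin}d-d)$. Its spectrum lies in $[-n_\Lambda,2n_\Lambda]$. Its flavor trace is a $2\times2$ matrix whose eigenvalues are twice those of $\mathrm{Tr}_{\rm flavor}d$, so they lie in $[0,Nn_\Lambda]$.

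The operator $V$ is multiplication by $\sqrt2G_F\bar\sigma^\alpha FJ_\alpha(\mathbf r)$, restricted to the retained states. Its spectrum therefore lies in $[-\mu_\Lambda,(N+2)\mu_\Lambda]$, and $\mathrm{spr}\,V\le(N+3)\mu_\Lambda$.

## B. Remainders of the gradient expansion

Write $p=|\mathbf p|$ and $|\rho_{\mathbf k}|^2=\sum_{\mathbf p}\mathrm{Tr}\,\rho_{\mathbf k}^\dagger\rho_{\mathbf k}$. Then $\sum_{\mathbf k}|\rho_{\mathbf k}|^2\le n_\nu$ and $\sum_{\mathbf k}\mathbf k^2|\rho_{\mathbf k}|^2=\kappa^2n_\nu$. We also use $\sum_{p\le\Lambda}p^{-2}=3n_\Lambda/\Lambda^2$.

The component of $\chi_{\mathbf p+\mathbf q}$ orthogonal to $\chi_{\mathbf p}$ has length

$$
\tfrac12|\mathbf v_{\mathbf p+\mathbf q}-\mathbf v_{\mathbf p}|\le|\mathbf q|/p .\tag{S4}
$$

*Energy.* The vector $\mathbf Y=\bar{\boldsymbol\sigma}-\mathbf v$ satisfies $\chi_{\mathbf p}^\dagger\mathbf Y\chi_{\mathbf p}=0$. Between unit spinors its length is at most $1+\sqrt2$. Decomposing both spinors in $\mathbf a_{\mathbf k}-\mathbf v a^0_{\mathbf k}$ along $\chi_{\mathbf p}$ and using Eq. (S4), we find

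$$
|\mathbf a_{\mathbf k}-\mathbf v\,a^0_{\mathbf k}|\le\frac{5|\mathbf k|}{2p}.
$$

Let $j^\alpha_{\mathbf k}=\sum_{\mathbf p}v^\alpha w_{\mathbf k}$ be the current that enters Eq. (1). Then $j^0=J^0$, and the Cauchy–Schwarz inequality gives

$$
|\mathbf J_{\mathbf k}-\mathbf j_{\mathbf k}|\le\frac{5\sqrt{3n_\Lambda}}{2}\frac{|\mathbf k|}{\Lambda}|\rho_{\mathbf k}|,\qquad
|\mathbf J_{\mathbf k}|+|\mathbf j_{\mathbf k}|\le(1+\sqrt2)\sqrt{n_\Lambda}\,|\rho_{\mathbf k}| .\tag{S5}
$$

The energy $U[w]$ is Eq. (S2) with $J\to j$. Since $5\sqrt3(1+\sqrt2)/4<6$,

$$
|U_{\rm MF}-U[w]|\le6(N+1)\frac{\mu_\Lambda}{\Lambda}\sum_{\mathbf k}|\mathbf k||\rho_{\mathbf k}|^2\le6(N+1)\,\mu_\Lambda n_\nu\frac{\kappa}{\Lambda}.
$$

Applying this at times $0$ and $t$, together with Eq. (15) and the conservation of $K+U_{\rm MF}$, proves Eq. (16).

*Residual.* Multiply the $\mathbf q$ component of Eq. (14) by $h\,(a^0_{\mathbf q})^*$ and sum over $\mathbf p$. In the streaming term $u=2(\hat{\mathbf q}\cdot\mathbf p)/(|\mathbf p+\mathbf q/2|+|\mathbf p-\mathbf q/2|)$, and the denominator lies between $2p$ and $2p+|\mathbf q|$. Thus $|u-\hat{\mathbf q}\cdot\mathbf v|\le|\mathbf q|/2p$. The streaming error is at most

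$$
\frac{\mathbf q^2\sqrt{3n_\Lambda}}{2\Lambda}\,|\rho_{\mathbf q}|\le|\mathbf q|\sqrt{n_\nu n_\Lambda}\,\frac\kappa\Lambda .
$$

In the term $V\rho$, shift the summation variable so that $\rho$ appears as $\rho_{\mathbf q-\mathbf k}(\mathbf p)$. The three momenta involved are

$$
\mathbf p_1=\mathbf p+\frac{\mathbf q+\mathbf k}2,\qquad \mathbf p_{2,3}=\mathbf p\pm\frac{\mathbf q-\mathbf k}2 .
$$

The product $\sqrt2G_F(FJ_{\alpha,\mathbf k})\rho_{\mathbf q-\mathbf k}(\mathbf p)$ is multiplied by

$$
h(\mathbf p+\mathbf k/2)\,(\chi_3^\dagger\chi_1)(\chi_1^\dagger\bar\sigma^\alpha\chi_2).
$$

The support of $h$ ensures that $\mathbf p_1$ is below the cutoff. In the term $\Omega[w]w$ of Eq. (1), the corresponding factor is $h(\mathbf p)\,v^\alpha\chi_3^\dagger\chi_2$, with $j$ in place of $J$.

The two spinor factors have the same dependence on the spinor phases, and they agree when all three spinors equal $\chi_{\mathbf p}$. By Eq. (S4) and the Lipschitz condition, the full factors differ by at most $C(|\mathbf k|+|\mathbf q|)/p$. Using $|J_{\mathbf k}|\le\sqrt{2n_\Lambda}\,|\rho_{\mathbf k}|$, the resulting error is at most

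$$
C\,\frac{\mu_\Lambda}{\Lambda}\sum_{\mathbf k}(|\mathbf k|+|\mathbf q|)\,|\rho_{\mathbf k}|\,|\rho_{\mathbf q-\mathbf k}|\le C\,\mu_\Lambda n_\nu\frac{\kappa+|\mathbf q|}{\Lambda}.
$$

By Eq. (S5), replacing $J$ with $j$ costs an error of the same form. The term $\rho V$ is treated identically, with $\mathbf p_1=\mathbf p-(\mathbf q+\mathbf k)/2$. This proves Eq. (17).

## C. Exponential growth for singular angular distributions

Take beams in the $x$–$y$ plane, symmetric about the $x$ axis, with data that depend only on $z$. Streaming is then absent, and each plane $z=\text{const}$ evolves separately.

Label the beams, or mirror pairs of beams, by $v_a=v_x$, and let $\vec P_n=\sum_av_a^n\vec P_a$. In the frame corotating with the conserved $\vec P_0$, the EOMs are

$$
\partial_t\vec P_a=-v_a\vec P_1\times\vec P_a .
$$

Choose $v_a=(-1,\tfrac12,1)$ and the equilibrium $P^z_a=G_a=(-2,-10,6)$, for which $P^z_1=3$. The nonzero eigenfrequencies $\omega=3y$ solve

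$$
\sum_a\frac{v_aG_a}{y-v_a}=\frac{3(y^2+1)}{(y+1)(y-\frac12)(y-1)}=0 .
$$

The largest growth rate is therefore $\gamma=3$. The growing eigenvector does not perturb $\vec P_0$, so the corotating frame is the same for all $z$.

Seed this eigenvector with an amplitude $\delta(z)\propto\sin(2\pi z/L)$. The nonlinearity is quadratic and $\gamma$ is the largest rate. By Duhamel's formula, the displacement from equilibrium is then $\delta e^{\gamma t}+O(\delta^2e^{2\gamma t})$ as long as $|\delta|e^{\gamma t}$ stays below a fixed small number.

At every large $t$ there is consequently a point $z_t\propto e^{-\gamma t}$ where the displacement exceeds a fixed $d_0>0$, while $z=0$ remains at equilibrium. The Cauchy–Schwarz inequality gives

$$
\sum_a\int_0^{z_t}|\partial_z\vec P_a|^2\,dz\ge\frac{d_0^2}{z_t}\propto e^{\gamma t}.
$$

No polynomial bound can thus hold for arbitrary discrete beams.
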